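\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\GKdim}{GKdim}

\begin{document}

\title[Global dimension seven, Gelfand--Kirillov dimension five]
{A Koszul algebra of global dimension seven\\ and Gelfand--Kirillov dimension five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anick proved that a monomial algebra of polynomial growth and finite global dimension $d$ has the Hilbert series of a weighted polynomial ring in $d$ variables. In particular, its Gelfand--Kirillov dimension is $d$. We show that both conclusions fail for general connected graded algebras, and even for Koszul algebras. Over every field we construct a Koszul algebra with $5$ generators, $11$ relations, global dimension $7$ and Hilbert series $1/((1-t)^5(1+t^2))$. Over every infinite field we also construct finitely presented algebras with Hilbert series $1/(1-t)^g$ and any prescribed global dimension between $g$ and $g+\lfloor g^2/8\rfloor$.
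\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field. An \emph{algebra} means a finitely generated connected graded $k$-algebra $R=k\oplus R_1\oplus R_2\oplus\cdots$. Its Hilbert series is $H_R(t)=\sum_n(\dim R_n)t^n$.

Suppose that $R$ has polynomial growth and finite global dimension. A basic question is whether $R$ must look numerically like a commutative polynomial ring, in the following two senses.
\begin{itemize}
\item[(H)] $H_R(t)=\prod_i(1-t^{e_i})^{-1}$ for finitely many positive integers $e_i$.
\item[(D)] $\GKdim R=\gldim R$.
\end{itemize}
The question goes back to the work of Anick \cite{An82,An85}. Conjectures of this type are discussed by Polishchuk and Positselski \cite[Ch.~7, \S1]{PP}. The cases of noetherian algebras and of Artin--Schelter regular algebras \cite{AS} are well-known open problems; see \cite[Question~3.3]{Ro} and \cite{K1}.

\subsection*{Previous results}
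Anick \cite[Theorem~6]{An85} proved that if $R$ is monomial, then (H) and (D) hold and $R$ is finitely presented. Gateva-Ivanova \cite{GI} extended this to algebras whose associated monomial algebra has finite global dimension. Gateva-Ivanova and Fl{\o}ystad \cite{GF} showed that for monomial algebras defined by Lyndon words, polynomial growth alone implies finite global dimension, (H) and (D). Stafford and Zhang \cite{SZ} proved (D) for noetherian PI algebras.

More recently, Kabbaj \cite{K1} proved $\GKdim R\le\gldim R$ for a class containing the Koszul algebras. He also showed that the difference is even for Artin--Schelter regular algebras. Property (H) is the standing hypothesis in the work on $N$-Koszul algebras in \cite{K2,CL}.

The closest negative result we know is due to Iyudu and Shkarin \cite{IS}; see also \cite{DR}. They found a Koszul algebra with three generators and global dimension four, disproving a conjecture in \cite{PP} on the number of generators. Its Hilbert series is $1/((1-t)(1-2t+t^2-t^3))$, so it grows exponentially. We know of no earlier counterexample to (H) or (D).

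\subsection*{New results}
We show that (H) and (D) are both false, already for Koszul algebras.

\begin{mainthm}\label{A}
Let $k$ be any field. Let $A$ be the quotient of $k\langle x,y,z,u,v\rangle$, with generators of degree one, by the eleven relations
\begin{equation}\label{rels}
\begin{gathered}
xy,\quad xz,\quad xu,\quad yz,\quad yv,\quad zv,\quad (y-z)u,\quad (x-u+v)v,\\
uy,\quad u(x+z-u+v),\quad v(x+z).
\end{gathered}
\end{equation}
Then $A$ is Koszul, and
\[
H_A(t)=\frac1{(1-t)^5(1+t^2)},\qquad \GKdim A=5,\qquad \gldim A=7 .
\]
The series $H_A$ is not the Hilbert series of any weighted polynomial ring.
\end{mainthm}

As a consequence, the values of $\gldim-\GKdim$ on Koszul algebras with both dimensions finite are exactly the nonnegative even integers (Corollary~\ref{gaps}).

Our second theorem shows that (D) can fail by a large margin even when the Hilbert series is that of an ordinary polynomial ring.

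\begin{mainthm}\label{B}
\leavevmode
\begin{enumerate}
\item Let $k$ be infinite, and let $g,d$ be positive integers with
\[ g\le d\le g+\lfloor g^2/8\rfloor . \]
There is a finitely presented algebra, generated in degree one, with Hilbert series $(1-t)^{-g}$ and global dimension $d$. Its trivial module has a finite resolution by finitely generated free modules.
\item Over any field, the algebras
\begin{align*}
C&=k\langle x,y,z\rangle/(xy,\ z(x+y),\ yz,\ x^2z),\\
C'&=k\langle x,y,z\rangle/(xy,\ z(x+y),\ yx^bz\ \ (b\ge0))
\end{align*}
have Hilbert series $(1-t)^{-3}$ and global dimension $4$. The algebra $C'$ is not finitely presented.
\end{enumerate}
\end{mainthm}

Thus the ratio $\gldim/\GKdim$ is unbounded, and all three conclusions of Anick's theorem fail without the monomial hypothesis.

Our counterexamples all map onto $k\langle x,y\rangle/(xy)$, so they are not noetherian. The algebra $A$ is not Gorenstein (Remark~\ref{notgor}). We do not settle the noetherian or the Artin--Schelter regular case. However, $A$ has the symmetric Betti numbers
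\[ 1,\ 5,\ 11,\ 15,\ 15,\ 11,\ 5,\ 1. \]
So a proof of (H) or (D) for Artin--Schelter regular algebras must use more than polynomial growth and the symmetry of the graded Betti numbers, even in the Koszul case.

All proofs are by hand. Theorem~\ref{A} is proved in Section~\ref{secA}. Theorem~\ref{B} is proved, independently, in Sections~\ref{secglue} and~\ref{secB}.

\section{Conventions}

Modules are graded, bounded below, and finite-dimensional in each degree. We write $M(-1)_n=M_{n-1}$. Unadorned tensor products are over $k$. We use the following standard facts about an algebra $R$; see \cite[Ch.~1--3]{PP}.

The space $\Tor^R_i(k,k)$ is the space of generators of the $i$th term of the minimal free resolution of $k$. We have
\[ \gldim R=\sup\{i:\Tor_i^R(k,k)\neq0\}, \]
and $R$ is finitely presented if and only if $\Tor^R_2(k,k)$ is finite-dimensional. The algebra is \emph{Koszul} if each $\Tor_i^R(k,k)$ is concentrated in degree $i$. For a right module $N$ and a left module $M$, a minimal free resolution of $N$ gives
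\begin{equation}\label{euler}
\sum_i(-1)^iH_{\Tor_i^R(N,M)}=H_NH_M/H_R .
\end{equation}
We also use the K\"unneth formula
\[
\Tor_*^{R\otimes R'}(N\otimes N',M\otimes M')\cong\Tor_*^R(N,M)\otimes\Tor_*^{R'}(N',M').
\]

Finally, suppose that $H_R=1/p$ with $p\in\mathbb Z[t]$. Then $R$ has polynomial growth if and only if all roots of $p$ are roots of unity. In that case $\GKdim R$ is the multiplicity of the root $1$; see \cite[Lemma~2.7]{RR}.

\section{The Koszul counterexample}\label{secA}

In this section $A$ is the algebra of Theorem~\ref{A}, and modules are right modules. Put
\[
s=x+z,\qquad r=x+z-u+v,\qquad Y=yA+rA,
\]
and write $\ann(w)=\{a\in A: wa=0\}$. The relations imply
\begin{equation}\label{zero}
vs=0,\qquad zv=rv=0,\qquad yz=yv=0,\qquad uy=ur=0 .
\end{equation}
We show that these equations account for the whole annihilators of $s,v,z,r,y,u$. This will produce a linear resolution of $k$. The use of right ideals generated by linear forms is in the spirit of Koszul filtrations \cite{Pi}.

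\subsection{Annihilators}

\begin{lemma}\label{syz}
Suppose that $a_x,a_y,a_z,a_u,a_v\in A_n$ satisfy
\begin{equation}\label{syzeq}
xa_x+ya_y+za_z+ua_u+va_v=0 .
\end{equation}
Then there are $\alpha\in uA\cap A_n$ and $\beta\in vA\cap A_n$ such that
\begin{align}
a_x-\beta&\in yA+zA+uA, \tag{$S_x$}\label{Sx}\\
a_y-\alpha&\in zA+vA, \tag{$S_y$}\label{Sy}\\
a_z+\alpha&\in vA, \tag{$S_z$}\label{Sz}\\
a_u+\beta&\in Y, \tag{$S_u$}\label{Su}\\
a_v-\beta&\in sA. \tag{$S_v$}\label{Sv}
\end{align}
\end{lemma}

\begin{proof}
Let $T=k\langle x,y,z,u,v\rangle$. Let $\rho_1,\dots,\rho_{11}$ be the relations \eqref{rels} in the order listed, and let $K$ be the ideal they generate. Then $K=T_1K+\sum_i\rho_iT$. Lift the left side of \eqref{syzeq} to $T$ and write it as $\sum_i\rho_ib_i$ modulo $T_1K$, with $b_i\in T_{n-1}$. Comparing first letters gives the following equalities in $A$:
\begin{align*}
a_x&=yb_1+zb_2+ub_3+vb_8, & a_y&=zb_4+vb_5+ub_7, & a_z&=vb_6-ub_7,\\
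a_u&=-vb_8+yb_9+rb_{10}, & a_v&=vb_8+sb_{11}.
\end{align*}
Take $\alpha=ub_7$ and $\beta=vb_8$.
\end{proof}

\begin{lemma}\label{direct}
The sum of the three right ideals $yA+zA$, $uA$ and $vA$ is direct. Moreover,
\[
\ann(v)=sA,\qquad \ann(z)=vA,\qquad \ann(y)=zA\oplus vA,\qquad \ann(u)=Y .
\]
\end{lemma}

\begin{proof}
The sum is direct in degree $0$. Assume that it is direct in degree $n$, and consider an equation \eqref{syzeq} with coefficients in $A_n$ and $a_x=0$. By \eqref{Sx}, the element $\beta$ lies in $vA\cap(yA+zA+uA)$. It has degree $n$, so $\beta=0$. Now \eqref{Su} and \eqref{Sv} give
\begin{equation}\label{auav}
a_u\in Y,\qquad a_v\in sA .
\end{equation}
By \eqref{zero} we get $ua_u=va_v=0$, and hence also $ya_y+za_z=0$. So the sum is direct in degree $n+1$, and by induction in every degree.

Each of the four annihilators contains the stated right ideal, by \eqref{zero}. For the reverse inclusions, consider equations \eqref{syzeq} with only one nonzero coefficient. The cases of $u$ and $v$ follow from \eqref{auav}.

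If $za_z=0$, then \eqref{Sy} gives $\alpha\in uA\cap(zA+vA)=0$. So $a_z\in vA$ by \eqref{Sz}.

If $ya_y=0$, then \eqref{Sz} gives $\alpha\in uA\cap vA=0$. So $a_y\in zA+vA$ by \eqref{Sy}.
\end{proof}

\begin{lemma}\label{four}
We have
\begin{equation}\label{foureq}
sA\cap uA=sA\cap vA=Y\cap uA=Y\cap vA=0 .
\end{equation}
Moreover, $\ann(s)=0$, $\ann(r)=vA$ and $Y=yA\oplus rA$.
\end{lemma}

\begin{proof}
First suppose that $a_x=a_z=a$ in Lemma~\ref{syz}. Then $a+\alpha-\beta$ lies in $yA+zA+uA$ by \eqref{Sx}, and in $vA$ by \eqref{Sz}. So Lemma~\ref{direct} gives
\begin{equation}\label{ab}
a=\beta-\alpha .
\end{equation}

The equalities \eqref{foureq} hold in degree $0$. Assume that they hold in degree $n$. Let $a,b,c,c'\in A_n$, where \emph{at least one of $c,c'$ is zero}. We prove two claims.

\smallskip
\emph{Claim 1. If $sa+uc+vc'=0$, then $a=0$.}

Here $(a_x,a_y,a_z,a_u,a_v)=(a,0,a,c,c')$. By \eqref{Sy} and Lemma~\ref{direct} we have $\alpha=0$, so $a=\beta$ by \eqref{ab}. If $c=0$, then \eqref{Su} gives $\beta\in Y\cap vA$. If $c'=0$, then \eqref{Sv} gives $\beta\in sA\cap vA$. In both cases $\beta=0$ by the induction hypothesis.

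\smallskip
\emph{Claim 2. If $ra+yb+uc+vc'=0$, then $a\in vA$ and $ra=yb=uc=vc'=0$.}

Here $(a_x,a_y,a_z,a_u,a_v)=(a,b,a,c-a,c'+a)$. By \eqref{ab}, conditions \eqref{Su} and \eqref{Sv} become
\[ c+\alpha\in Y,\qquad c'-\alpha\in sA . \]
If $c=0$, then $\alpha\in Y\cap uA$. If $c'=0$, then $\alpha\in sA\cap uA$. In both cases $\alpha=0$ by the induction hypothesis. Hence $a=\beta\in vA$, and so $ra=0$. The other three terms vanish by Lemma~\ref{direct}.

\smallskip
The two claims give \eqref{foureq} in degree $n+1$. By induction, \eqref{foureq} and both claims hold in every degree. Taking $c=c'=0$ in the claims gives the remaining assertions.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

Call a module $M$ \emph{linear} if it has a finite free resolution whose $i$th term is $A(-i)^{b_i}$, with $b_i$ finite. Such a resolution is minimal. Put $\pi(M)=\sum_ib_i\tau^i$. The mapping cone construction gives the following rule.

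\begin{itemize}
\item[$(*)$] If $0\to M'(-1)\to M\to M''\to0$ is exact and $M',M$ are linear, then $M''$ is linear and $\pi(M'')=\pi(M)+\tau\,\pi(M')$.
\end{itemize}

For $0\ne w\in A_1$ put $M_w=A/\ann(w)$, so that $wA\cong M_w(-1)$. Apply $(*)$ to the sequences $0\to\ann(w)\to A\to M_w\to0$, using Lemmas~\ref{direct} and~\ref{four}. Going down the following table, we find that each $M_w$ in it is linear.
\[
\begin{array}{c|c|l}
w&\ann(w)&\pi(M_w)\\ \hline
s&0&1\\
v&sA&1+\tau\\
z&vA&1+\tau+\tau^2\\
r&vA&1+\tau+\tau^2\\
y&zA\oplus vA&1+2\tau+2\tau^2+\tau^3\\
u&yA\oplus rA&1+2\tau+3\tau^2+3\tau^3+\tau^4
\end{array}
\]

Let $I=zA+uA+vA$. This sum is direct by Lemma~\ref{direct}. Hence $A/I$ is linear, and
\begin{align*}
\pi(A/I)&=1+\tau\bigl(\pi(M_z)+\pi(M_u)+\pi(M_v)\bigr)\\
&=1+3\tau+4\tau^2+4\tau^3+3\tau^4+\tau^5=(1+\tau)^3(1+\tau^2).
\end{align*}
The right ideal $I$ is two-sided, because
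\[
xz=xu=yz=yv=0,\qquad xv=(u-v)v,\qquad yu=zu .
\]
Setting $z=u=v=0$ in \eqref{rels} therefore identifies $A/I$ with
\[ B=k\langle x,y\rangle/(xy). \]
The algebra $B$ has basis $\{y^ax^b: a,b\ge0\}$, and $B/yB=k[x]$. Left multiplication by $y$ and by $x$ gives exact sequences of right $A$-modules
\[
0\to B(-1)\xrightarrow{\,y\,}B\to k[x]\to0,\qquad
0\to k[x](-1)\xrightarrow{\,x\,}k[x]\to k\to0 .
\]
By $(*)$, the modules $k[x]$ and $k$ are linear, with
\begin{equation}\label{final}
\pi(k[x])=(1+\tau)^4(1+\tau^2),\qquad \pi(k)=(1+\tau)^5(1+\tau^2).
\end{equation}

Thus $A$ is Koszul of global dimension $7$. Formula \eqref{euler} with $N=M=k$ gives $1/H_A=(1-t)^5(1+t^2)$, and so $\GKdim A=5$.

Finally, if $\prod_i(1-t^{e_i})$ vanishes at $\sqrt{-1}$, then some $e_i$ is divisible by $4$, so the product also vanishes at $-1$. The polynomial $(1-t)^5(1+t^2)$ vanishes at $\sqrt{-1}$ but not at $-1$. Hence (H) fails. \qed

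\subsection{Consequences and remarks}

\begin{corollary}\label{gaps}
An integer equals $\gldim R-\GKdim R$ for some Koszul algebra $R$ of finite global dimension and polynomial growth if and only if it is even and nonnegative.
\end{corollary}

\begin{proof}
Let $R$ be such an algebra, with $d=\gldim R$ and $b_i=\dim\Tor_i^R(k,k)$. Then $p(t)=1/H_R=\sum_{i=0}^db_i(-t)^i$ has degree $d$. Its roots are roots of unity, and the root $1$ has multiplicity $\GKdim R$. Since $p(-1)=\sum_ib_i>0$, the other roots form complex conjugate pairs. So $d-\GKdim R$ is even and nonnegative.

Conversely, the K\"unneth formula shows that $A^{\otimes m}$ is Koszul of global dimension $7m$. Its Hilbert series is $H_A^m$, so its Gelfand--Kirillov dimension is $5m$.
\end{proof}

\begin{remark}
By Anick's theorem, no monomial algebra of finite global dimension has Hilbert series $H_A$. Quadratic monomial algebras are Koszul, so one with Hilbert series $H_A$ would have global dimension $7$. Hence $A$ has no quadratic Gr\"obner basis, for any choice of generators and order.
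\end{remark}

\begin{remark}\label{notgor}
The algebra $A$ is not Artin--Schelter Gorenstein. If it were, dualizing the resolution of $k$ would give $\Ext^1_A(k,M)\cong\Tor^A_6(M,k)$ for every module $M$. For $M=k[x]$ the right side has dimension $1$, by \eqref{final}.

Now let $\varphi$ be a linear functional on $A_1$ with $\varphi(u)=\varphi(v)=0$. Adjoin to $k[x]$ a vector $e$ of degree $-1$, and set $ew=\varphi(w)\cdot1$ for $w\in A_1$. This defines an $A$-module, because the only monomials in \eqref{rels} that end in $x$ are $ux$ and $vx$. Different functionals give inequivalent extensions, so $\dim\Ext^1_A(k,k[x])\ge3$.
\end{remark}

\begin{remark}
This remark explains the origin of the example and is not used in any proof. Take the quiver with two vertices, loops $a,d$, and arrows $b,c$ in opposite directions. Impose the preprojective relations $a^2=bc$ and $d^2=cb$. The usual formula for the matrix Hilbert series of a preprojective algebra (cf.\ \cite{EE}) is the inverse of
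\[
\begin{pmatrix}1-t+t^2&-t\\-t&1-t+t^2\end{pmatrix}.
\]
This matrix has determinant $(1-t)^2(1+t^2)$, which is not of the form $\prod_i(1-t^{e_i})$.

The algebra $A$ was designed to carry this determinant over to a connected algebra. The letters $u,v$ stand for the vertices, and the words $uu,uv,vu,vv$ for the arrows. Evaluating $u(s-y)u$ and $vsv$ in two ways gives $u^3=uvu$ and $v^3=vuv$, which are the two quiver relations. The auxiliary generators $x,y,z$ make these cubic relations follow from quadratic ones, at the cost of a factor $(1-t)^3$.
\end{remark}

\section{Adjoining generators along transversal modules}\label{secglue}

Let $R$ be an algebra. For $1\le i\le n$, let $P_i=R/L_i$ and $Q_i=R/K_i$, where $L_i$ is a proper graded left ideal and $K_i$ is a proper graded right ideal. Put $Q_0=k$ and $P_{n+1}=k$, and let
\[
W_{ij}=\Tor_*^R(Q_i,P_j)\qquad(0\le i\le n,\ 1\le j\le n+1).
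\]
We regard $W_{ij}$ as a vector space graded by homological degree. The symbol $[\ell]$ raises homological degrees by $\ell$. Adjoin free generators $z_1,\dots,z_n$ of degree one to $R$, and set
\[
E=R\langle z_1,\dots,z_n\rangle\big/\bigl(L_iz_i,\ z_iK_i\ \ (1\le i\le n);\ \ z_iRz_j\ \ (i<j)\bigr).
\]
For $R=k$ this is the monomial algebra defined by all Lyndon words of length two, which appears in \cite[Theorem~B]{GF}.

\begin{theorem}\label{glue}
Assume that
\begin{equation}\label{trans}
Q_i\otimes_RP_j=k\quad\text{and}\quad\Tor^R_{>0}(Q_i,P_j)=0\qquad\text{for }1\le j\le i\le n .
\end{equation}
Then $H_E=H_R/(1-t)^n$, and there is an isomorphism of homologically graded vector spaces
\begin{equation}\label{torformula}
\Tor^E_*(k,k)\cong\bigoplus_{\ell=0}^n\ \bigoplus_{1\le i_1<\dots<i_\ell\le n}
\bigl(W_{0,i_1}\otimes W_{i_1,i_2}\otimes\dots\otimes W_{i_\ell,n+1}\bigr)[\ell].
\end{equation}
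The summand with $\ell=0$ is $W_{0,n+1}=\Tor_*^R(k,k)$.
\end{theorem}

The Hilbert series is controlled by the spaces $W_{ij}$ with $i\ge j$, while the homology is built from those with $i<j$. This allows us to change the global dimension without changing the Hilbert series.

\begin{proof}
\emph{Step 1: the structure of $E$.}
Imposing only the relations $L_iz_i$ and $z_iK_i$ gives the tensor algebra over $R$ of the bimodule $\bigoplus_iP_i\otimes kz_i\otimes Q_i$. This is the direct sum of $R$ and one component for each nonempty word $z_{i_1}\cdots z_{i_\ell}$. Up to a degree shift by $\ell$, that component is
\[
P_{i_1}\otimes(Q_{i_1}\otimes_RP_{i_2})\otimes\dots\otimes(Q_{i_{\ell-1}}\otimes_RP_{i_\ell})\otimes Q_{i_\ell}.
\]
The ideal generated by the remaining relations is the sum of the components with $i_h<i_{h+1}$ for some $h$. By \eqref{trans} we obtain
\begin{equation}\label{basis}
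E=R\ \oplus\ \bigoplus_{\ell\ge1}\ \bigoplus_{i_1\ge\dots\ge i_\ell}P_{i_1}\otimes k\,z_{i_1}\cdots z_{i_\ell}\otimes Q_{i_\ell}.
\end{equation}
Let $U_j=z_jE$. It is the sum of the spaces $k\,z_{i_1}\cdots z_{i_\ell}\otimes Q_{i_\ell}$ with $j=i_1\ge\dots\ge i_\ell$. Therefore
\[
E=R\oplus\bigoplus_{j=1}^nP_j\otimes U_j,\qquad
U_i=z_iQ_i\oplus\bigoplus_{j=1}^iz_iU_j .
\]
Each $P_j\otimes U_j$ is an $(R,E)$-subbimodule of $E$. Left multiplication by $z_i$ is injective on $Q_i$, and on $U_j$ for $j\le i$.

\smallskip
\emph{Step 2: the Hilbert series.}
By \eqref{euler} and \eqref{trans}, we have $H_{Q_i}H_{P_j}=H_R$ for $1\le j\le i\le n$. Taking $i=n$ shows that $P_1,\dots,P_n$ have the same Hilbert series. Taking $j=1$ shows the same for $Q_1,\dots,Q_n$. So $H_{Q_i}H_{P_j}=H_R$ for all $1\le i,j\le n$. Nonincreasing words in $n$ letters have generating function $(1-t)^{-n}$. Thus \eqref{basis} gives $H_E=H_R/(1-t)^n$.

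\smallskip
\emph{Step 3: homology.}
Put $U_0=k$. For $0\le i\le n$, let
\[
T_i=\Tor^E_*(U_i,k),\qquad E^{(i)}=E\Big/\bigoplus_{j>i}P_j\otimes U_j .
\]
As a left $R$-module, $E^{(i)}=R\oplus\bigoplus_{1\le j\le i}P_j\otimes U_j$. So \eqref{trans} gives
\[
\Tor^R_{>0}(Q_i,E^{(i)})=0,\qquad Q_i\otimes_RE^{(i)}=Q_i\oplus\bigoplus_{1\le j\le i}U_j .
\]
For $i\ge1$, Step 1 now shows that $q\otimes e\mapsto z_iqe$ is an isomorphism of right $E$-modules $Q_i\otimes_RE^{(i)}\to U_i$, up to a degree shift. For $i=0$ we have $Q_0\otimes_RE^{(0)}=k=U_0$.

Let $F$ be a free resolution of $Q_i$ over $R$. There is an exact sequence of complexes of right $E$-modules
\[
0\to\bigoplus_{j=i+1}^n(F\otimes_RP_j)\otimes U_j\to F\otimes_RE\to F\otimes_RE^{(i)}\to0 .
\]
The last complex has homology $U_i$, concentrated in homological degree $0$. Tensor the sequence over $E$ with a free resolution of the left module $k$, and take homology. Using the K\"unneth formula over $k$ for the first term, we get a long exact sequence
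\[
\cdots\to\bigoplus_{j=i+1}^n(W_{ij}\otimes T_j)_p\xrightarrow{\ \theta\ }\Tor^R_p(Q_i,k)\to(T_i)_p\to\bigoplus_{j=i+1}^n(W_{ij}\otimes T_j)_{p-1}\to\cdots
\]

The algebra $E$ has a second grading, in which $R$ has weight $0$ and each $z_j$ has weight $1$. We may take the resolution of $k$ to be graded by nonnegative weights, and then $\theta$ preserves weight. The source of $\theta$ lies in positive weights, because $U_j$ does for $j\ge1$. Its target lies in weight $0$. Hence $\theta=0$, and
\[
T_i\cong W_{i,n+1}\oplus\bigoplus_{j=i+1}^n(W_{ij}\otimes T_j)[1].
\]
Expanding this recursion for $T_0=\Tor^E_*(k,k)$ gives \eqref{torformula}.
\end{proof}

\section{Proof of Theorem \ref{B}}\label{secB}

\subsection{Modules over $B=k\langle x,y\rangle/(xy)$}

Recall that $B$ has basis $\{y^ax^b\}$, so $H_B=(1-t)^{-2}$. We have $B_{\ge1}=xB\oplus yB$, $\ann(x)=yB$ and $\ann(y)=0$. This gives the minimal resolution of right modules
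\[
0\to B(-2)\xrightarrow{\binom y0}B(-1)^2\xrightarrow{(x\ \ y)}B\to k\to0 .
\]
In particular, for every left module $P$,
\begin{equation}\label{tor2}
\Tor_2^B(k,P)\cong\{p\in P: yp=0\}(-2).
\end{equation}

For $\lambda\in k$, let $P(\lambda)$ be the left module with basis $p_0,p_1,p_2,\dots$, where $\deg p_i=i$, and with action
\[
xp_0=p_1,\qquad yp_0=\lambda p_1,\qquad xp_i=0,\quad yp_i=p_{i+1}\quad(i\ge1).
\]
The element $xy$ acts as zero, and $p_0$ generates the module.

For $\mu\in k$, let $Q(\mu)=B/(y-\mu x)B$. Left multiplication by $y-\mu x$ is injective on $B$, because $xB\cap yB=0$ and $\ann(y)=0$. Hence $\Tor^B_*(Q(\mu),P)$ is the homology of the two-term complex
\[ P(-1)\xrightarrow{\,y-\mu x\,}P. \]

Write $w(N,M)=\sum_p\dim\Tor_p^B(N,M)\,\tau^p$.

\begin{lemma}\label{table}
We have $w(k,k)=(1+\tau)^2$ and $w(Q(\mu),k)=1+\tau$. Moreover,
\[
w(Q(\mu),P(\lambda))=\begin{cases}1&\lambda\ne\mu,\\2+\tau&\lambda=\mu,\end{cases}
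\qquad
w(k,P(\lambda))=\begin{cases}1+\tau&\lambda\ne0,\\(1+\tau)^2&\lambda=0.\end{cases}
\]
\end{lemma}

\begin{proof}
The first two formulas follow from the resolutions of $k$ and $Q(\mu)$. The third holds because $y-\mu x$ sends $p_0$ to $(\lambda-\mu)p_1$ and sends $p_i$ to $p_{i+1}$ for $i\ge1$.

For the last formula, note that $\Tor_0^B(k,P(\lambda))=k$. By \eqref{tor2}, $\Tor_2^B(k,P(\lambda))$ is $0$ if $\lambda\ne0$ and is $k(-2)$ if $\lambda=0$. The right side of \eqref{euler} equals $1-t$. So $\Tor_1^B(k,P(\lambda))$ has Hilbert series $t$ in the first case and $t+t^2$ in the second.
\end{proof}

\subsection{Proof of part (1)}

If $g\le2$, then $d=g$, and we take a polynomial ring. Let $g\ge3$. Choose an integer $m$ with $|m-g/4|\le1/2$, and put $n=g-2m$. The integer $mn=g^2/8-2(m-g/4)^2$ equals $\lfloor g^2/8\rfloor\ge1$. In particular $m,n\ge1$, and we can write
\[
d-g=e_1+\dots+e_n,\qquad 0\le e_j\le m .
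\]
Choose distinct elements $\mu_0=0,\mu_1,\dots,\mu_n,\nu$ of $k$. For $1\le i,j\le n$, set
\[
R=B^{\otimes m},\qquad Q_i=Q(\mu_i)^{\otimes m},\qquad
P_j=P(\mu_{j-1})^{\otimes e_j}\otimes P(\nu)^{\otimes(m-e_j)} .
\]
The modules $Q_i$ and $P_j$ are cyclic and generated in degree $0$.

Let $w_{ij}=\sum_p\dim(W_{ij})_p\,\tau^p$. Lemma~\ref{table} and the K\"unneth formula give
\begin{align*}
w_{ij}&=1&&(1\le i,j\le n,\ j\ne i+1),\\
w_{j-1,j}&=(2+\tau)^{e_j}&&(2\le j\le n),\\
w_{0,1}&=(1+\tau)^{m+e_1},\\
w_{0,j}&=(1+\tau)^m&&(2\le j\le n),\\
w_{i,n+1}&=(1+\tau)^m&&(1\le i\le n),\\
w_{0,n+1}&=(1+\tau)^{2m}.
\end{align*}
The first line implies \eqref{trans}, so Theorem~\ref{glue} applies. The resulting algebra $E$ is generated in degree one, and
\[ H_E=(1-t)^{-2m-n}=(1-t)^{-g}. \]

Every summand in \eqref{torformula} is finite-dimensional. Hence $k$ has a finite resolution by finitely generated free $E$-modules, and $E$ is finitely presented.

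The summand indexed by $i_1<\dots<i_\ell$ has top homological degree at most $2m+\ell+e_{i_1}+\dots+e_{i_\ell}$. Equality holds for the full sequence $1<2<\dots<n$. Therefore
\[
\gldim E=2m+n+e_1+\dots+e_n=d .
\]

\subsection{Proof of part (2)}

We apply Theorem~\ref{glue} with $R=B$, $n=1$ and $Q_1=Q(-1)=B/(x+y)B$.

First take $P_1=P(0)$. Its generator is killed by $y$ and $x^2$. The module $B/(By+Bx^2)$ is spanned by $1$ and the elements $y^ax$ with $a\ge0$, one in each degree. So $P_1=B/(By+Bx^2)$ and $E=C$. Since $0\ne-1$ in every field, Lemma~\ref{table} gives \eqref{trans}. Thus $H_C=(1-t)^{-3}$, and
\[
\sum_p\dim\Tor^C_p(k,k)\,\tau^p=(1+\tau)^2+\tau(1+\tau)^3=1+3\tau+4\tau^2+3\tau^3+\tau^4 .
\]
In particular $\gldim C=4$.

Next take $P_1=B/ByB=k[x]$. Since $ByB=\sum_{b\ge0}Byx^b$, we have $E=C'$. The element $x+y$ acts on $k[x]$ injectively with cokernel $k$. So \eqref{trans} holds, and $H_{C'}=(1-t)^{-3}$.

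By \eqref{tor2}, $\Tor^B_2(k,P_1)$ has Hilbert series $t^2/(1-t)$. By \eqref{euler}, $\Tor^B_1(k,P_1)$ then has Hilbert series $t/(1-t)$. Formula \eqref{torformula} now shows that $\gldim C'=2+1+1=4$ and that $\Tor_2^{C'}(k,k)$ is infinite-dimensional. So $C'$ is not finitely presented. \qed

\begin{remark}
Up to a linear change of variables, the three quadratic relations of $C$ define the algebra of Iyudu and Shkarin \cite{IS}. The single cubic relation $x^2z$ reduces its growth from exponential to polynomial and leaves its global dimension unchanged.
\end{remark}

Besides the noetherian and Artin--Schelter regular cases, we leave two questions open. For algebras of polynomial growth and finite global dimension, is $\GKdim R\le\gldim R$ always true? Is $\gldim R$ bounded by some function of $\GKdim R$? By Theorem~\ref{B}, such a function must grow at least quadratically.

\begin{thebibliography}{99}

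\bibitem{An82} D.~Anick, \emph{Noncommutative graded algebras and their Hilbert series}, J. Algebra \textbf{78} (1982), 120--140.

\bibitem{An85} D.~Anick, \emph{On monomial algebras of finite global dimension}, Trans. Amer. Math. Soc. \textbf{291} (1985), 291--310.

\bibitem{AS} M.~Artin and W.~Schelter, \emph{Graded algebras of global dimension 3}, Adv. Math. \textbf{66} (1987), 171--216.

\bibitem{CL} Z.~Chen and S.~Liu, \emph{A note on $N$-Koszul algebras of finite global dimension}, arXiv:2608.20832.

\bibitem{DR} V.~Dotsenko and S.~Roy Chowdhury, \emph{Anick resolution and Koszul algebras of finite global dimension}, arXiv:1605.06983.

\bibitem{EE} P.~Etingof and C.-H.~Eu, \emph{Koszulity and the Hilbert series of preprojective algebras}, Math. Res. Lett. \textbf{14} (2007), 589--596.

\bibitem{GI} T.~Gateva-Ivanova, \emph{Global dimension of associative algebras}, Lecture Notes in Comput. Sci. \textbf{357} (1989), 213--229.

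\bibitem{GF} T.~Gateva-Ivanova and G.~Fl{\o}ystad, \emph{Monomial algebras defined by Lyndon words}, arXiv:1207.6256.

\bibitem{IS} N.~Iyudu and S.~Shkarin, \emph{Two problems from the Polishchuk and Positselski book on quadratic algebras}, J. Noncommut. Geom. \textbf{12} (2018), 255--278.

\bibitem{K1} A.~Kabbaj, \emph{On GK dimension and generator bounds for a class of graded algebras}, arXiv:2501.11346.

\bibitem{K2} A.~Kabbaj, \emph{Where are the $N$-Koszul algebras of finite global dimension?}, Proc. Amer. Math. Soc. \textbf{153} (2025), 1013--1024.

\bibitem{Pi} D.~Piontkovski, \emph{Koszul algebras and their ideals}, Funct. Anal. Appl. \textbf{39} (2005), 120--130.

\bibitem{PP} A.~Polishchuk and L.~Positselski, \emph{Quadratic Algebras}, University Lecture Series \textbf{37}, Amer. Math. Soc., 2005.

\bibitem{RR} M.~Reyes and D.~Rogalski, \emph{Growth of graded twisted Calabi--Yau algebras}, J. Algebra \textbf{539} (2019), 201--259.

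\bibitem{Ro} D.~Rogalski, \emph{Artin--Schelter regular algebras}, Contemp. Math. \textbf{801} (2024), 195--241.

\bibitem{SZ} J.~T.~Stafford and J.~J.~Zhang, \emph{Homological properties of (graded) Noetherian PI rings}, J. Algebra \textbf{168} (1994), 988--1026.

\end{thebibliography}

\end{document}
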